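\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rhat}{\widehat r}

\title{Size Ramsey numbers of arbitrary forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size Ramsey number of every tuple of forests, for any
fixed number of colors, up to a factor that is subpolynomial in the
maximum degree $\Delta$. For forests $F_1,\ldots,F_q$, we define a
parameter $\rho(F_1,\ldots,F_q)$ that involves no host graph, and prove
\[
 \tfrac12\rho(F_1,\ldots,F_q)\le\rhat(F_1,\ldots,F_q)
 \le\Delta^{o(1)}\rho(F_1,\ldots,F_q).
\]
The theorem says that colorings which depend only on the degrees of the
two ends of an edge always give nearly optimal lower bounds. For a single
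forest we obtain closed formulas, correct up to a power of $\log\Delta$.
One holds for two colors and another for three or more, and they can
differ polynomially. The proof uses a random union of cliques, a partite
Ramsey argument, and a weighted form of the Friedman--Pippenger method.
\end{abstract}

\section{Introduction}

Our graphs have finitely many vertices and no loops or multiple edges.
Forests are nonempty and have no isolated vertices, and logarithms are to
base $2$. The notation $G\to(F_1,\ldots,F_q)$ means that each coloring of
$E(G)$ with colors $1,\ldots,q$ has a copy of $F_i$ in color $i$ for some
$i$. The size Ramsey number, which goes back to Erd\H{o}s, Faudree,
Rousseau and Schelp~\cite{EFRS}, is
\[
 \rhat(F_1,\ldots,F_q)=\min\{e(G):G\to(F_1,\ldots,F_q)\}.
\]
We shorten this to $\rhat_q(F)$ when every $F_i$ equals $F$.

Work on forests has followed two lines. The first concerns star forests.
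For non-increasing sequences $(n_i)$ and $(m_j)$, Burr, Erd\H{o}s,
Faudree, Rousseau and Schelp~\cite{BEFRS} conjectured that
\[
 \rhat\Bigl(\bigsqcup_iK_{1,n_i},\bigsqcup_jK_{1,m_j}\Bigr)
 =\sum_k\max_{i+j=k}\{n_i+m_j-1\}.
\]
Cases of this formula were proved by Gy\H{o}ri and Schelp~\cite{GS} and by
Davoodi, Javadi, Kamranian and Raeisi~\cite{DJKR}. Recently
You~\cite{You} proved it whenever one forest has two components.

The second line concerns a single tree. Beck~\cite{Beck1} showed that
paths have linear size Ramsey number, and Friedman and
Pippenger~\cite{FP} extended this to trees of bounded degree. For a forest
$F$, put
\[
 \beta(F)=\min\{|X_1|\Delta_1+|X_2|\Delta_2\},
\]
where $(X_1,X_2)$ ranges over the bipartitions of $F$ and $\Delta_i$ is
the largest degree in $X_i$. Beck~\cite{Beck2} introduced this parameter
for trees. He proved that it determines $\rhat_2(T)$ up to a
polylogarithmic factor and conjectured that the factor is constant. Haxell
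and Kohayakawa~\cite{HK} reduced the factor to $O(\log\Delta(T))$, and
Dellamonica settled the conjecture.

\begin{theorem}[Beck~\cite{Beck2}; Dellamonica~\cite{Del}]
Every tree $T$ satisfies $\rhat_2(T)=\Theta(\beta(T))$.
\end{theorem}

Neither line gives the answer for two different trees, or for a general
disconnected forest. For example, a star and a path with $n$ edges each
have linear size Ramsey number, whereas that of their disjoint union is
quadratic. To our knowledge, no formula was known for general forests even
at the level of exponents.

We give one for all tuples of forests. A \emph{degree coloring} is a
symmetric map $c\colon\mathbb N\times\mathbb N\to\{1,\ldots,q\}$, where
$\mathbb N=\{1,2,\ldots\}$. A \emph{labeling} of a forest $F$ is a map
$h\colon V(F)\to\mathbb N$ with $h(v)\ge d_F(v)$ for every $v$. Its
\emph{weight} is $\sum_vh(v)$. It has \emph{color $i$} under $c$ if
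$c(h(u),h(v))=i$ for every edge $uv$. Define
\[
 \rho(F_1,\ldots,F_q)=\max_c\ \min\Bigl\{\sum_vh(v):
 1\le i\le q,\ h\text{ is a labeling of }F_i\text{ of color }i\Bigr\}.
\]
This number is finite, since all vertices can be given the same label.

\begin{theorem}\label{thm:main}
For each $q\ge2$ there is a constant $C_q$ with the following property.
Let $F_1,\ldots,F_q$ be forests, let
$\Delta=\max\{3,\Delta(F_1),\ldots,\Delta(F_q)\}$, and let
$\rho=\rho(F_1,\ldots,F_q)$. Then
\begin{equation}\label{eq:main}
 \frac\rho2\le\rhat(F_1,\ldots,F_q)\le
 \rho\exp\bigl(C_q(\log\Delta)^{2/3}(\log\log\Delta)^{1/3}\bigr).
\end{equation}
The host graph giving the upper bound depends only on $q$, $\Delta$ and
$\rho$.
\end{theorem}

For a single forest we can be explicit and also reduce the error. Let $F$
have $n$ vertices, maximum degree $\Delta$ and vertex cover number $\tau$,
and put
\[
 \mu=\max_{uv\in E(F)}\min\{d_F(u),d_F(v)\}.
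\]
For an integer $1\le t\le\Delta$, we use three further quantities.
\begin{itemize}
\item $V_t$ is the total number of vertices in the components that contain
a vertex of degree at least~$t$.
\item $W_t$ is the number of vertices that have a neighbor of degree at
least $t$.
\item $\kappa_t$ is the least size of a set that contains exactly one end
of each edge and contains every vertex of degree at least $t$. If there is
no such set, then $\kappa_t=\infty$.
\end{itemize}
Set
\begin{equation}\label{eq:gamma}
 \gamma(F)=\max\Bigl\{\tau\Delta,\ \ n\mu,\ \
 \max_{t\le\Delta}\,t\min\{V_t,\kappa_t\},\ \
 \max_{s\le t\le\Delta}\min\{sW_t,\,t\kappa_s\}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:diagonal}
There is an absolute constant $C$ such that every forest $F$ with maximum
degree $\Delta$ satisfies
\begin{align}
 \tfrac12\gamma(F)&\le\rhat_2(F)\le C\gamma(F)\log^{13}(2\Delta),
 \label{eq:two}\\
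 \tfrac14\beta(F)&\le\rhat_q(F)\le Cq^3\beta(F)\log(2\Delta)
 \qquad(q\ge3).\label{eq:three}
\end{align}
\end{theorem}

Thus Beck's parameter is the right one for forests with three or more
colors. With two colors it can be too large by a polynomial factor, as we
show in Section~4. Our estimates concern the order of growth; they do not
give the exact value conjectured in~\cite{BEFRS}.

The lower bounds extend Beck's coloring by a single degree
threshold~\cite{Beck2}. The main work lies in the upper bounds. Our host
is a union of random cliques, each containing vertices of every degree
scale. Inside each clique, an arbitrary edge coloring contains a pattern
that depends only on the scales. We keep the cliques with the most
frequent pattern and embed a forest in their union. Hosts made from
randomly placed cliques or gadgets were used for other size Ramsey
problems by Dragani\'c and Petrova~\cite{DP} and by Brada\v{c}, Dragani\'c
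and Sudakov~\cite{BDS}.

Section~2 builds the host and proves the embedding lemma. The two theorems
are proved in Section~3. Section~4 gives examples showing their limits,
and some open questions.

\section{Preliminary results}

Write $[k]=\{1,\ldots,k\}$. For a vertex set $S$ in a graph $\Gamma$, let
$N_\Gamma(S)$ be the set of vertices having a neighbor in $S$. For a
numerical function $f$, write $f(S)=\sum_{x\in S}f(x)$. We use the
standard bound in Ramsey's theorem: for $k\ge2$, every $k$-coloring of the
edges of a complete graph on $k^{ks}$ vertices has a monochromatic $K_s$.

Adjacent vertices of a forest may have equal labels. We therefore need two
interchangeable vertices at each scale, which the first lemma supplies.

\begin{lemma}\label{lem:pairs}
Let $k,q\ge2$ and $m=k^{2qk}(2q^2)^k$. For every $q$-coloring of the edges
of the complete graph on $[k]\times[m]$, there are two-element sets
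$P_j\subseteq\{j\}\times[m]$ for $j\in[k]$, and a symmetric map
$\chi\colon[k]^2\to[q]$, such that each edge joining a vertex of $P_i$ to
a vertex of $P_j$ has color $\chi(i,j)$. This includes the case $i=j$.
\end{lemma}

\begin{proof}
Start with $Y_j=\{j\}\times[m]$. At step $j$ we choose $P_j\subseteq Y_j$
and shrink each $Y_l$ with $l>j$ by a factor of at most $2q^2$, so that
all edges between $P_j$ and $Y_l$ have one color. In particular,
$|Y_j|\ge k^{2qk}$ at step $j$.

Say that two vertices of $Y_j$ \emph{agree on $Y_l$} if at least
$|Y_l|/(2q)$ vertices of $Y_l$ are joined to both in the same color. Take
any $2q$ vertices of $Y_j$. Each vertex of $Y_l$ is joined in a single
color to at least $q$ pairs of them, and there are fewer than $2q^2$
pairs. Hence some pair agrees on $Y_l$.

Suppose that every pair in $Y_j$ fails to agree on some $Y_l$ with $l>j$.
Color the pair with such an index $l$. Ramsey's theorem gives $2q$
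vertices no two of which agree on one fixed $Y_l$, which is impossible. We
can therefore choose a pair $P_j$ that agrees on every later $Y_l$. In
each such $Y_l$, keep the vertices joined to both members of $P_j$ in the
most frequent common color. This completes step $j$. Finally, let
$\chi(j,j)$ be the color of the edge $P_j$.
\end{proof}

For the rest of this section, fix $p\ge2$ and positive integers
$d_1,\ldots,d_p,B,D$ with $D\ge2$ and $d_j\le\min\{B,D\}$. Put
$n_j=\lfloor B/d_j\rfloor$, so that
\begin{equation}\label{eq:nj}
 B/2\le d_jn_j\le B.
\end{equation}
A \emph{placement} of a forest $F$ is a map $\pi\colon V(F)\to[p]$ that
takes different values on adjacent vertices and satisfies
\[
 d_F(v)\le d_{\pi(v)}\quad(v\in V(F)),\qquad
 d_j|\pi^{-1}(j)|\le B\quad(j\in[p]).
\]
The last condition is equivalent to $|\pi^{-1}(j)|\le n_j$.

The next lemma is a weighted partite version of the tree embedding
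theorems of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Hax}, and we
follow their method. A related version for edge-colored trees appears
in~\cite{CL}.

\begin{lemma}\label{lem:embed}
Let $\Gamma$ be a $p$-partite graph with parts $U_1,\ldots,U_p$. Suppose
that $|U_j|\ge2n_j$ for every $j$ and that
\begin{equation}\label{eq:expand}
 |N_\Gamma(S)\cap U_j|\ge6p\min\{d_i|S|,n_j\}
 \qquad(i\ne j,\ S\subseteq U_i).
\end{equation}
If $\pi$ is a placement of a forest $F$, then $F$ has an embedding in
$\Gamma$ that sends each vertex $v$ into $U_{\pi(v)}$.
\end{lemma}

\begin{proof}
For $x\in U_i$ and $j\ne i$, let $w_j(x)=\min\{d_i,n_j\}$. Write
$N_j(S)=N_\Gamma(S)\cap U_j$. Call $S\subseteq V(\Gamma)\setminus U_j$
\emph{$j$-admissible} if $w_j(S)\le2n_j$. For such a set, choose $i\ne j$
so that $S_i=S\cap U_i$ has $w_j(S_i)\ge w_j(S)/p$. Since
$\min\{d_i|S_i|,n_j\}\ge w_j(S_i)/2$, condition \eqref{eq:expand} gives
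\begin{equation}\label{eq:weighted}
 |N_j(S)|\ge3w_j(S).
\end{equation}

Root each component of $F$, and embed the vertices one at a time, parents
before children. Consider a partial embedding with image $I$. For
$x\notin U_j$, let $f_j(x)$ be $w_j(x)$ minus the number of children of
the preimage of $x$ that are already embedded in $U_j$. If $x\notin I$,
let $f_j(x)=w_j(x)$. A vertex placed in part $i$ has at most
$\min\{d_i,n_j\}$ children in part $j$, so $f_j(x)\ge0$. Define
\[
 \sigma_j(S)=|N_j(S)\setminus I|-f_j(S).
\]
We maintain the condition that $\sigma_j(S)\ge0$ for every $j$ and every
$j$-admissible $S$. It holds for the empty embedding by
\eqref{eq:weighted}.

Let $v$ be the next vertex and let $j=\pi(v)$. Call a $j$-admissible set
$S$ \emph{tight} if $\sigma_j(S)=0$. As $|I\cap U_j|\le n_j$, inequality
\eqref{eq:weighted} gives $\sigma_j(S)\ge2w_j(S)-n_j$ for each
$j$-admissible set. Hence tight sets have $w_j(S)\le n_j/2$. If $S$ and
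$S'$ are tight, then their union and intersection are $j$-admissible. The
function $\sigma_j$ is submodular, so
\[
 0\le\sigma_j(S\cup S')
 \le\sigma_j(S)+\sigma_j(S')-\sigma_j(S\cap S')\le0.
\]
Thus unions of tight sets are tight. The empty set is also tight.

If $v$ is a root, let $S^*$ be the union of all tight sets. Then
$|N_j(S^*)\setminus I|=f_j(S^*)\le n_j/2$, so there is a vertex
$y\in U_j\setminus(I\cup N_j(S^*))$. Send $v$ to $y$. This leaves
$\sigma_j$ unchanged on tight sets and lowers it by at most one on any
other set.

Otherwise, let $x$ be the image of the parent of $v$, so that
$f_j(x)\ge1$. Let $S^*$ be the union of the tight sets that do not contain
$x$. The set $S^*\cup\{x\}$ is $j$-admissible, and hence
\[
 |N_j(S^*\cup\{x\})\setminus I|\ge f_j(S^*)+f_j(x)
 >|N_j(S^*)\setminus I|.
\]
So $x$ has a neighbor $y\in U_j\setminus(I\cup N_j(S^*))$. Send $v$ to
$y$. For a set containing $x$, both terms of $\sigma_j$ fall by one. For a
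set not containing $x$, the value is unchanged if the set is tight, and
falls by at most one otherwise.

In both cases, the functions $\sigma_i$ with $i\ne j$ do not change. The
condition is preserved, and the whole forest can be embedded.
\end{proof}

We now construct a family of cliques such that every large subfamily
contains a graph as in Lemma~\ref{lem:embed}.

\begin{lemma}\label{lem:random}
Let $0<\delta\le1$. There are disjoint sets $A_1,\ldots,A_p$ and sets
$Q_1,\ldots,Q_M$, each with exactly one element in every $A_j$, such that
\[
 M=O\bigl(p^4\delta^{-3}(p+\log D)B\bigr)
\]
and the following holds. If $J\subseteq[M]$ has $|J|\ge\delta M$ and $\pi$
is a placement of a forest $F$, then there is an injection $\phi$ on
$V(F)$ such that $\phi(v)\in A_{\pi(v)}$ for every $v$, and the image of
each edge lies in some $Q_r$ with $r\in J$.
\end{lemma}

\begin{proof}
Set
\[
 a=6p,\quad K=a\lceil(6ep/\delta)^2\rceil,\quad
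 L=4a+6+2\lceil\log D\rceil,\quad M=\lceil2pKLB/\delta\rceil.
\]
Take $|A_j|=Kn_j$. Form each $Q_r$ by picking a uniform element of each
$A_j$, all choices being independent. We show that the following holds
with positive probability.
\begin{quote}
$(*)$ If $i\ne j$, $S\subseteq A_i$ has size $s\ge1$, and $T\subseteq A_j$
has size $t=a\min\{d_is,n_j\}$, then $Q_r$ meets both $S$ and $T$ for
fewer than $Ld_is$ indices $r$.
\end{quote}
Fix $i,j,s$, and put $\theta=t/|A_j|$ and $x=Ld_is$. Then
$\theta\le a/K\le(\delta/(6ep))^2$. By \eqref{eq:nj} and
$M\le3pKLB/\delta$, a given pair $S,T$ violates $(*)$ with probability at
most
\[
 \binom Mx\Bigl(\frac{s\theta}{|A_i|}\Bigr)^x
 \le\Bigl(\frac{eM\theta}{KLd_in_i}\Bigr)^x
 \le\Bigl(\frac{6ep\theta}{\delta}\Bigr)^x\le\theta^{x/2}.
\]
There are at most $(e/\theta)^t\le\theta^{-2ad_is}$ choices for $T$. Since
$\theta|A_j|\le ad_is$, we also have
\[
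 \frac{e|A_i|}{s}\le\frac{ead_in_i}{\theta n_j}
 \le\frac{2eaD}{\theta}\le\theta^{-2-\log D}.
\]
So there are at most $\theta^{-(2+\log D)s}$ choices for $S$. By the
choice of $L$, the probability of a violation for these $i,j,s$ is at most
$\theta^s\le(6ep)^{-2s}$. The sum over all $i,j,s$ is less than one. Fix
an outcome satisfying $(*)$.

Let $|J|\ge\delta M$. As long as some vertex of some $A_j$ lies in $Q_r$
for at least one but fewer than $Ld_j$ indices $r\in J$, remove these
indices from $J$. Each vertex is treated at most once. The number of
indices removed is thus at most $\sum_jKn_jLd_j\le pKLB\le\delta M/2$, and
$J$ stays nonempty. Let $U_j$ consist of the vertices of $A_j$ in the
remaining sets $Q_r$. Let $\Gamma$ join two vertices if they lie in a
common remaining set.

A nonempty set $S\subseteq U_i$ meets $Q_r$ for at least $Ld_i|S|$
remaining indices $r$. For $j\ne i$, each of these sets also meets
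$N_\Gamma(S)\cap U_j$. If \eqref{eq:expand} failed, we could enlarge
$N_\Gamma(S)\cap U_j$ to a set $T$ violating $(*)$. Hence
\eqref{eq:expand} holds.

Finally, suppose that $|U_j|<an_j$, and take $i\ne j$. Applying
\eqref{eq:expand} to $U_i$ gives $|U_j|\ge ad_i|U_i|$, so $|U_i|<|U_j|$.
Applying it to $U_j$, with $i$ and $j$ exchanged, then forces
$|U_i|\ge an_i$. Therefore $|U_j|\ge a^2d_in_i\ge a^2B/2\ge an_j$, a
contradiction. Lemma~\ref{lem:embed} now gives the required injection.
\end{proof}

A \emph{pattern} is a subgraph of the complete graph on $[p]$ whose edges
have colors from $[q]$. A family of patterns is \emph{unavoidable} if
every $q$-coloring of this complete graph extends one of them. Here the
vertices of $[p]$ are not permuted.

\begin{corollary}\label{cor:host}
Let $\mathcal P$ be an unavoidable family of patterns. There is a graph
$G$ with
\[
 e(G)=O\bigl(p^6|\mathcal P|^3(p+\log D)B\bigr)
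\]
such that, for each $q$-coloring of $E(G)$, some pattern in $\mathcal P$
has the following property. If a placement of a forest $F$ sends every
edge to an edge of color $i$ in this pattern, then $G$ has a copy of $F$
in color $i$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:random} with $\delta=1/|\mathcal P|$, and let $G$ be
the union of the cliques on $Q_1,\ldots,Q_M$. Then $e(G)\le p^2M$.
Identify the element of $Q_r\cap A_j$ with $j$. In any coloring of $G$,
the clique on each $Q_r$ extends some pattern of $\mathcal P$, so one
pattern occurs for a set $J$ of at least $\delta M$ indices. The injection
given by Lemma~\ref{lem:random} for this $J$ is a copy of $F$ in color
$i$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the upper bound. Put
\[
 k=1+\bigl\lceil(\log\Delta/\log\log\Delta)^{1/3}\bigr\rceil,\qquad
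 R=\lceil\Delta^{1/k}\rceil,\qquad
 a_j=\min\{R^j,\Delta\}\quad(j\in[k]).
\]
Then $a_k=\Delta$. For $x\in\mathbb N$, let $s(x)$ be the least $j\in[k]$
with $a_j\ge\min\{x,\Delta\}$. Thus
\begin{equation}\label{eq:round}
 \min\{x,\Delta\}\le a_{s(x)}\le Rx.
\end{equation}
Let $m$ be as in Lemma~\ref{lem:pairs}, let $p=km$, and identify $[p]$
with $[k]\times[m]$. Set $d_{(j,l)}=a_j$, $D=\Delta$ and $B=R\rho$. The
constant degree colorings show that $\rho\ge2e(F_i)$ for every $i$. Since
$R\ge2$, we have $B\ge\Delta$, as Section~2 requires.

Each choice of $P_1,\ldots,P_k$ and $\chi$ in Lemma~\ref{lem:pairs}
defines a pattern. By that lemma, these patterns form an unavoidable
family $\mathcal P$, and $|\mathcal P|\le m^{2k}q^{k^2}$. Let $G$ be given
by Corollary~\ref{cor:host}. It depends only on $q$, $\Delta$ and $\rho$.
As $\log m=O_q(k\log k)$,
\[
 e(G)\le\rho\exp\Bigl(O_q\Bigl(k^2\log k+\frac{\log\Delta}{k}
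 +\log\log\Delta\Bigr)\Bigr).
\]
By the choice of $k$, this is within the upper bound in \eqref{eq:main}.

Color $E(G)$ with $q$ colors, and let $P_1,\ldots,P_k,\chi$ describe the
pattern given by Corollary~\ref{cor:host}. Consider the degree coloring
$c(x,y)=\chi(s(x),s(y))$. By the definition of $\rho$, some $F_i$ has a
labeling $h$ of color $i$ and weight at most $\rho$. Fix a bipartition
$(X_1,X_2)$ of $F_i$. Let $\pi(v)$ be the first element of $P_{s(h(v))}$
if $v\in X_1$, and the second if $v\in X_2$. Adjacent vertices have
different images, and \eqref{eq:round} gives
\[
 d_{F_i}(v)\le\min\{h(v),\Delta\}\le d_{\pi(v)},\qquad
 \sum_vd_{\pi(v)}\le R\sum_vh(v)\le B.
\]
So $\pi$ is a placement. It sends an edge $uv$ to an edge of the pattern
of color $c(h(u),h(v))=i$. Hence $G$ contains $F_i$ in color $i$.

For the lower bound, let $G\to(F_1,\ldots,F_q)$ and let $c$ be any degree
coloring. Give each edge $xy$ the color $c(d_G(x),d_G(y))$. There is a
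copy of some $F_i$ in color $i$. Labeling its vertices by their degrees in
$G$ gives a labeling of color $i$ and weight at most $2e(G)$. Therefore
$\rho\le2e(G)$.
\end{proof}

For two colors and one forest, we avoid Lemma~\ref{lem:pairs} and find a
small unavoidable family directly.

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
We first prove the upper bound in \eqref{eq:two}. Write $\gamma=\gamma(F)$.
Fix a bipartition of $F$. To \emph{split} a set of vertices between two
elements of $[p]$ means to send its two bipartition classes to these two
elements. For each $s$ with $\kappa_s<\infty$, fix a set $X_s$ attaining
the minimum in the definition of $\kappa_s$.

The \emph{core} of $F$ consists of the vertices of degree at least two,
together with one end of each component $K_2$. Each remaining vertex is a
leaf adjacent to the core. The core has at most $2\tau$ vertices. Indeed,
root each component at a core vertex and choose a child of each core
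vertex. The resulting edges form two matchings, according to the parity of
the depth of the parent.

A \emph{scale} is one of the numbers $1,2,4,\ldots$ that is at most
$\Delta$. A vertex $v$ has scale $z$ if $z\le d_F(v)<2z$. Let $z^*$ be the
largest scale, and let $\ell$ be the scale with $\ell\le\mu<2\ell$. Call a
vertex \emph{big} if its degree is at least $2\ell$, and \emph{small}
otherwise. Big vertices lie in the core, and no two of them are adjacent.

We call the elements of $[p]$ \emph{parts}, and take the following ones:
\begin{itemize}
\item two parts $Z_z$ and $T_z$ of scale $z$, for each scale $z$;
\item one further part $H'$ of scale $z^*$;
\item six further parts $L_1,\ldots,L_6$ of scale $\ell$.
\end{itemize}
Write $H=Z_{z^*}$. For a part $P$ of scale $z$, set $d_P=2z$. Take
$B=8\gamma$ and $D=2\Delta$. Note that $p=O(\log(2\Delta))$.

A set $S\subseteq V(F)$ is \emph{affordable} for $P$ if
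$d_P|S|\le4\gamma$. The core is affordable for every part, because
$\tau\Delta\le\gamma$. The whole of $V(F)$ is affordable for each $L_i$,
because $n\mu\le\gamma$. In all the maps below, each part receives a union
of at most two affordable sets, and each vertex goes to a part of at least
its own scale. So these maps satisfy both numerical conditions for a
placement.

Color the complete graph on the parts red and blue. We seek a placement of
$F$ that uses edges of only one color.

The six parts $L_i$ contain a monochromatic triangle. By symmetry, assume
that $L_1L_2L_3$ is blue. Call one of the parts $Z_z$, $T_z$, $H'$
\emph{blue-linked} if it has at least two blue edges to this triangle, and
\emph{red-linked} otherwise. Any two red-linked parts have a common red
neighbor in the triangle.

If $\ell=z^*$, split $V(F)$ between $L_1$ and $L_2$ to obtain a blue
placement. If one of $H$, $H'$, $T_{z^*}$ is blue-linked, send the big
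vertices to it and split the small vertices between two of its blue
neighbors in the triangle. This is again a blue placement. So assume that
$\ell<z^*$ and that these three parts are red-linked. If $HH'$ is red,
split the core between $H$ and $H'$ and send the other vertices to a
common red neighbor in the triangle. This is a red placement, so we may
assume that $HH'$ is blue.

Let $t$ be the least scale with $t\ge2\ell$ such that $Z_z$ and $T_z$ are
red-linked for all $z\ge t$. Put $T=T_t$. If $t>2\ell$, let $M$ be a
blue-linked member of $\{Z_{t/2},T_{t/2}\}$. If $t=2\ell$, let $M=L_3$. In
both cases $d_M=t$, and $M$ forms a blue triangle with two parts
$L',L''\in\{L_1,L_2,L_3\}$.

By \eqref{eq:gamma}, either $tV_t\le\gamma$ or $t\kappa_t\le\gamma$. We
treat these cases in turn.

\begin{claim}\label{clm:components}
If $tV_t\le\gamma$, then $F$ has a monochromatic placement.
\end{claim}

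\begin{proof}
Let $F^+$ be the union of the components containing a vertex of degree at
least $t$, and let $F^-$ be the rest of $F$. The set $V(F^+)$ is
affordable for $T$.

Suppose first that $HT$ is red, and let $L\in\{L_1,L_2,L_3\}$ be a common
red neighbor of $H$ and $T$. In $F^+$, send the big vertices to $H$ and
split the small vertices between $T$ and $L$. In $F^-$, split the core
between $H$ and $T$ and send the other vertices to $L$. This is a red
placement. The same construction applies with $H'$ in place of $H$.

Otherwise $HH'T$ is a blue triangle. In $F^+$, split the core between $H$
and $H'$ and send the other vertices to $T$. In $F^-$, send the big
vertices to $M$ and split the small vertices between $L'$ and $L''$. This
is a blue placement.
\end{proof}

For the second case we need one more way of finding a red placement.

\begin{claim}\label{clm:red}
Let $P\in\{Z_z,T_z\}$, where $z\ge t$, and let $1\le s\le\Delta$ satisfy
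$z\kappa_s\le\gamma$. If $P$ has a red edge to a part $Q$ with $d_Q\ge s$,
then $F$ has a red placement.
\end{claim}

\begin{proof}
Let $L\in\{L_1,L_2,L_3\}$ be a common red neighbor of $H$ and $P$. Send
the big vertices of $X_s$ to $H$ and its small vertices to $P$. The set
$X_s$ is affordable for $P$. Outside $X_s$, all degrees are less than $s$.
There, send the big vertices to $Q$ and the small vertices to $L$. Every
edge of $F$ has exactly one end in $X_s$ and at most one big end. Its
image is therefore one of the red edges $HL$, $PL$, $PQ$.
\end{proof}

\begin{claim}\label{clm:side}
If $t\kappa_t\le\gamma$, then $F$ has a monochromatic placement.
\end{claim}

\begin{proof}
By Claim~\ref{clm:red} with $P=T$ and $s=t$, we may assume that $TM$ is
blue and that $TZ_z$ is blue for every scale $z\ge t$.

For each scale $z\ge t$, let $g(z)$ be the largest scale that is at most
$t$ and satisfies $g(z)W_z\le\gamma$. It exists because
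$W_z\le n\le\gamma$. If $g(z)=t$, then $Z_zT_{g(z)}$ is blue by the
previous paragraph. If $g(z)<t$, then $2g(z)\le z$ and $2g(z)W_z>\gamma$.
The last term of \eqref{eq:gamma} now gives $z\kappa_{2g(z)}\le\gamma$. By
Claim~\ref{clm:red} with $P=Z_z$, $Q=T_{g(z)}$ and $s=2g(z)$, we may
assume that $Z_zT_{g(z)}$ is blue in this case too.

Define a map as follows.
\begin{itemize}
\item A vertex of $X_t$ of scale $z\ge t$ goes to $Z_z$. The other
vertices of $X_t$ go to $M$.
\item A vertex outside $X_t$ of degree at least two goes to $T$.
\item A leaf outside $X_t$ goes to $T_{g(z)}$ if its neighbor has scale
$z\ge t$, and to $L'$ otherwise.
\end{itemize}
Each edge is sent to one of the blue edges $Z_zT$, $MT$, $Z_zT_{g(z)}$,
$ML'$. The vertices sent to $M$ or $T$ have degree less than $t$. The set
$X_t$ is affordable for $M$. The vertices of scale at least $t$ lie in the
core, as do those in the second item.

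It remains to count the leaves that the third item sends to a part $T_y$.
Let $z$ be the least scale with $z\ge t$ and $g(z)=y$. Each such leaf has
a neighbor of degree at least $z$, so there are at most $W_z\le\gamma/y$
of them. They are affordable for $T_y$, and the map is a blue placement.
\end{proof}

We have found a monochromatic placement in every case. Each placement used
is determined by at most two scales and a bounded number of further
choices: the construction, the color, and which parts of a given scale
play which roles. The images of these placements therefore form an
unavoidable family of $O(p^2)$ monochromatic patterns.
Corollary~\ref{cor:host} gives a graph $G\to(F,F)$ with
$O(\gamma\log^{13}(2\Delta))$ edges.

For the lower bound in \eqref{eq:two}, Theorem~\ref{thm:main} reduces the
task to showing that $\rho(F,F)\ge\gamma$. We give a degree coloring for
each term of \eqref{eq:gamma}, specifying the red pairs $(x,y)$ with
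$x\le y$.
\begin{enumerate}
\item Let $(x,y)$ be red when $y\ge\Delta$. There is no blue labeling. In
a red labeling, the vertices with label at least $\Delta$ form a vertex
cover, so the weight is at least $\tau\Delta$.
\item Let $(x,y)$ be red when $x\ge\mu$. There is no blue labeling, and a
red labeling has weight at least $n\mu$.
\item Let $(x,y)$ be red when $x<t\le y$. In a red labeling, each edge has
exactly one end with label at least $t$, so the weight is at least
$t\kappa_t$. In a blue labeling, a component with one label at least $t$
has all its labels at least $t$, so the weight is at least $tV_t$.
\item For $s\le t$, let $(x,y)$ be red when $x<s$ and $y\ge t$. In a red
labeling, the vertices with label at least $t$ include exactly one end of
each edge and all vertices of degree at least $s$. The weight is thus at
least $t\kappa_s$. In a blue labeling, each neighbor of a vertex of degree
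at least $t$ has label at least $s$, so the weight is at least $sW_t$.
\end{enumerate}
This proves \eqref{eq:two}.

For the upper bound in \eqref{eq:three}, take a bipartition attaining
$\beta(F)$. It is a placement for $p=2$, $d_j=\Delta_j$, $B=\beta(F)$ and
$D=2\Delta$. The $q$ colorings of a single edge form an unavoidable
family, so Corollary~\ref{cor:host} gives the bound.

For the lower bound, let $q\ge3$, write $\rho=\rho(F,\ldots,F)$, and let
$1\le s\le\Delta$. For $x\le y$, give $(x,y)$ color $1$ if $x\ge s$, color
$2$ if $x<s$ and $y\ge\Delta$, and color $3$ otherwise. A labeling of
color $1$ has weight at least $sn$. One of color $2$ has weight at least
$\Delta\kappa_s$, as in item~4. No labeling has any other color, since $F$
has a vertex of degree $\Delta$. Hence
\[
 \rho\ge\min\{sn,\Delta\kappa_s\}\qquad(1\le s\le\Delta).
\]
Choose the largest $s\le\Delta$ with $sn\le\Delta\kappa_s$. It exists
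because $\kappa_1=\infty$, and it gives $\rho\ge sn$. If $s=\Delta$, then
$\beta(F)\le n\Delta\le\rho$. Otherwise $\rho\ge\Delta\kappa_{s+1}$, and
the bipartition defined by $X_{s+1}$ gives
$\beta(F)\le\Delta\kappa_{s+1}+sn\le2\rho$. In both cases
$\rhat_q(F)\ge\rho/2\ge\beta(F)/4$.
\end{proof}

\section{Concluding remarks}

The two formulas in Theorem~\ref{thm:diagonal} can be far apart. For
$d\ge2$, let $S$ be the double star whose two centers have degree $d$, and
let $F$ consist of $K_{1,d^2}$ and $d^2$ copies of $S$. Then
$\tau\Delta=\Theta(d^4)$, $n\mu=O(d^4)$, and $sW_t\le tV_t=O(d^4)$ for all
$s\le t$. Each class of any bipartition has at least $d^3$ vertices, so
$\beta(F)=\Theta(d^5)$. Thus
\[
 \rhat_2(F)=d^{4+o(1)},\qquad\rhat_3(F)=d^{5+o(1)}.
\]

We have not optimized the exponent $13$ in \eqref{eq:two}, but one
logarithm is necessary. Let $S_j$ be obtained from a path of length three
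by attaching leaves until both of its ends have degree $2^j$. Let $F$
consist of $4^{2k-j}$ copies of $S_j$ for each $k\le j\le2k$. Then
$\Delta=4^k$, $\tau=O(4^k)$, $\mu=2$ and $tV_t=O(16^k)$, so
$\gamma(F)=O(16^k)$. Also, $\kappa_t=\infty$ for all $t\le\Delta$. By the
coloring in item~3 above, a graph $G\to(F,F)$ has at least $V_t$ vertices
of degree at least $t$. Hence
$2e(G)\ge\sum_tV_t\ge2(k+1)16^k$.

Theorem~\ref{thm:main} does not extend to graphs of treewidth two. Let
$F_1=K_{1,t}$, and let $F_2$ consist of $t$ disjoint books, each made of
$t$ triangles on a common edge, its spine. Define $\rho$ as before. The
colors of the pairs $(t+1,t+1)$ and $(2,t+1)$ already give
$\rho(F_1,F_2)=O(t^2)$. Now let $G$ have $E$ edges, where
$1\le E<t^{5/2}/12$. Call a vertex \emph{light} if its degree is at most
$8E/t^2$, and \emph{huge} if its degree exceeds $8E/t$. Color an edge red
if its ends are not huge and have at least $t/2$ common light neighbors,
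and blue otherwise. Red degrees are at most $128E^2/t^4<t$. Fewer than
$t/4$ vertices are huge and fewer than $t^2/4$ are not light, so every
copy of $F_2$ has a red spine. Thus $\rhat(F_1,F_2)\ge t^{5/2}/12$.

The proof of the upper bound in Theorem~\ref{thm:main} uses only the
degree colorings $\chi(s(x),s(y))$. So the theorem remains true if the
maximum defining $\rho$ is restricted to these
$q^{O(k^2)}=\Delta^{o(1)}$ colorings. For each of them, a labeling of
least weight can be found by dynamic programming on the forest. Hence, for
fixed $q$, the size Ramsey number of any $q$ forests can be approximated
within a factor $\Delta^{o(1)}$ in polynomial time.

We leave two questions open. Can the error factor in \eqref{eq:main} be
replaced by a power of $\log\Delta$? Is there a refinement of $\gamma(F)$
that determines $\rhat_2(F)$ up to an absolute constant?

\end{document}
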